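\documentclass{amsart}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Lip}{\operatorname{Li}^{(p)}}
\newcommand{\fli}{\operatorname{li}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fbar}{\bar{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\begin{document}
\title{Finite polylogarithms and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The finite polylogarithms are the polynomials
$\fli_n(z)=\sum_{k=1}^{p-1}z^k/k^n$ over $\Z/p$.
Kontsevich~\cite{Kon} noticed that $\fli_1$ obeys the same four-term
equation as the entropy function. Elbaz-Vincent and Gangl~\cite{EVG}
then found that $\fli_{n-1}$ shares functional equations with the
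infinitesimal $n$-logarithm of Cathelineau~\cite{Cat}. The explanation
lies in a theorem of Besser~\cite{Bes}, conjectured in a slightly
different form by Kontsevich: one obtains $\fli_{n-1}$ by
differentiating a suitable combination of Coleman's $p$-adic
polylogarithms and reducing modulo $p$. Sakugawa and Seki~\cite{SS}
have since proved an \'etale analogue, and the relation at roots of
unity is used in the study of the Habiro ring~\cite{GSWZ}. In this note
we give a simpler proof of Besser's theorem, by recognizing the
derivative in question as a Taylor polynomial.

We keep the notation of~\cite{Bes}. Thus $\Li_n$ is the $p$-adic
polylogarithm of~\cite{Col}, $D=z(1-z)\,d/dz$, and $X$ is the set of
those $z$ in the Witt ring $W=W(\Fbar_p)\subset\C_p$ for which $z$ and
$1-z$ are units. For $z\in W$ we write $\sigma(z)\in\Fbar_p$ for the
$p$-th root of the residue class of $z$.

\begin{theorem}\label{main}
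  Let $n>1$ and put
  \begin{equation*}
    F_n(z)=\sum_{k=0}^{n-1}a_k\log^k(z)\Li_{n-k}(z)\;,\qquad
    a_k=\frac{(-1)^k(k-n)}{k!}\;.
  \end{equation*}
  If $p>n$ and $z\in X$, then $DF_n(z)\in p^{n-1}W$ and
  \begin{equation*}
    p^{1-n}DF_n(z)\equiv\fli_{n-1}(\sigma(z))\pmod p\;.
  \end{equation*}
  No other rational coefficients $a_0,\dots,a_{n-1}$ have this property
  for infinitely many primes $p$.
\end{theorem}

These $a_k$ are Besser's coefficients, written over a common
denominator. The statement contains \cite[Theorem~1.1]{Bes}, uniqueness
included, and also allows $p=n+1$, which is excluded there.

The idea is as follows. Let $\alpha$ be the root of unity congruent to
$z$, so that $\alpha=ze^{-\log z}$. Then
\begin{equation}\label{idea}
  \frac{DF_n(z)}{z-1}
  =\sum_{k=0}^{n-1}\Li_{n-1-k}(z)\frac{(-\log z)^k}{k!}
  \equiv\Li_{n-1}(\alpha)\pmod{p^n}\;.
\end{equation}
The equality is the Leibniz rule, and the congruence is Taylor's formula
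for $t\mapsto\Li_{n-1}(ze^t)$, evaluated at $t=-\log z$. What remains is
the value at a root of unity.

The two earlier proofs that we know are both in~\cite{Bes}, and most of
their work goes into passing from $\alpha$ to $z$. The first expands
every $\Li_k(\alpha(1+pw))$ in $w$ by induction, and bounds the
denominators by a second induction. It then inserts these expansions in
$DF_n$ and solves the resulting linear conditions through a differential
equation for their generating function. The second, which is sketched,
rests on an identity of Besser and de Jeu for iterated integrals in two
variables. Our contribution is to replace this passage
by~\eqref{idea}. In the coordinate $t$ the Taylor coefficients are known
without any induction, and with the centre at $z$ rather than $\alpha$
there are no terms to cancel. Uniqueness is then read off from a single
coefficient.

The other ingredients are not new. Proposition~\ref{frob} and
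Corollary~\ref{roots} below are Besser's Proposition~2.1 and
Corollary~2.2, and we prove them in full. For the first we use a power
series, in the spirit of~\cite{BdJ08}, where he uses a $p$-adic measure.
For the second we follow his iteration of Frobenius.
Proposition~\ref{taylor}, when centred at a root of unity, amounts to
his Proposition~2.3. The sum in~\eqref{idea} without its last term is
the function $L_{n-1}$ of~\cite{BdJ03}. The exponential coordinate is
classical for polylogarithms, and appears for instance in \"Unver's
formula for the additive ones~\cite{Unv}.

\section{The proof}
\label{sec:proof}

From now on $p$ is odd. We use two basic properties of the functions
$\Li_m$, $m\ge1$, from Coleman's construction \cite[\S VI]{Col}. The
second is the Frobenius condition \cite[Proposition~6.2]{Col}.
\begin{enumerate}
\item[(A)] For $|z|<1$ one has $\Li_m(z)=\sum_{k\ge1}z^k/k^m$. On each
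  disc $|z-a|<1$ with $a\in X$, the function $\Li_m$ is a convergent
  power series in $z-a$, and $z\,d\Li_m/dz=\Li_{m-1}$, where
  $\Li_0(z)=z/(1-z)$.
\item[(B)] For $|z-1|\ge1$, the function
  $\Lip_m(z)=\Li_m(z)-p^{-m}\Li_m(z^p)$ is given by a convergent power
  series in $1/(1-z)$, with coefficients in $\C_p$.
\end{enumerate}
We extend the rule $\Li_{m-1}=z\,d\Li_m/dz$ to all integers $m$. For
$m\le0$ the function $\Li_m$ then lies in $\Z[z,1/(1-z)]$, so it maps
$X$ to $W$.

\begin{proposition}\label{frob}
  If $m\ge1$ and $z\in X$, then $\Lip_m(z)$ lies in $W$ and is congruent
  to $\fli_m(z)/(1-z)^p$ modulo $p$.
\end{proposition}
\begin{proof}
Put $v=z/(1-z)=1/(1-z)-1$ and
\begin{equation*}
  R=\frac{1}{(1-z)^p}\sum_{k=1}^{p-1}\frac{z^k}{k^m}
   =\sum_{k=1}^{p-1}\frac{v^k(1+v)^{p-k}}{k^m}\;.
\end{equation*}
By (B), $\Lip_m-R$ is a power series in $v$ that converges for
$|v|\le1$. Its coefficients can be computed at $z=0$, where
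$\Lip_m(z)=\sum_{p\nmid k}z^k/k^m$. Modulo $p$, the number $k^{-m}$ has
period $p$ in $k$, and $1-z^p\equiv(1-z)^p$. Hence $\Lip_m-R$ lies in
$p\Z_p[[z]]=p\Z_p[[v]]$. Now evaluate at $z\in X$, where $v\in W$.
\end{proof}

\begin{corollary}\label{roots}
  If $m\ge1$ and $\alpha\in X$ is a root of unity, then
  $\Li_m(\alpha)\in p^mW$ and
  $(\alpha-1)\,p^{-m}\Li_m(\alpha)\equiv\fli_m(\sigma(\alpha))\pmod p$.
\end{corollary}
\begin{proof}
The order of $\alpha$ is prime to $p$, so for each $j\ge0$ there is a
unique $\alpha_j$ among the powers of $\alpha$ with
$\alpha_j^{p^j}=\alpha$, and it lies in $X$. By definition,
$\Li_m(\alpha_{j-1})=p^m\Li_m(\alpha_j)-p^m\Lip_m(\alpha_j)$. As
$\Li_m(\alpha_j)$ takes only finitely many values, iteration gives
\begin{equation*}
  \Li_m(\alpha)=-\sum_{j\ge1}p^{jm}\Lip_m(\alpha_j)\;.
\end{equation*}
By Proposition~\ref{frob}, $p^{-m}\Li_m(\alpha)$ therefore lies in $W$
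and is congruent to
$-\Lip_m(\alpha_1)\equiv\fli_m(\sigma(\alpha))/(\alpha-1)$.
\end{proof}

To move within a residue disc we use Taylor's formula.

\begin{proposition}\label{taylor}
  If $0\le m<p-1$, $z\in X$ and $t\in pW$, then
  \begin{equation*}
    \Li_m(ze^t)\equiv\sum_{k=0}^m\Li_{m-k}(z)\frac{t^k}{k!}
    \pmod{p^{m+1}W}\;.
  \end{equation*}
\end{proposition}
\begin{proof}
The map $t\mapsto ze^t$ is analytic on the disc $|t|\le|p|$ of $\C_p$
and sends it into the closed disc of radius $|p|$ about $z$. By (A),
$\Li_m(ze^t)$ is thus a convergent power series on $|t|\le|p|$, with
$k$-th derivative $\Li_{m-k}(ze^t)$. Hence
\begin{equation}\label{series}
  \Li_m(ze^t)=\sum_{k\ge0}\Li_{m-k}(z)\frac{t^k}{k!}\;.
\end{equation}
For $k\ge m+1$ we have $\Li_{m-k}(z)\in W$, and $t^k/k!\in p^{m+1}W$
because its $p$-adic valuation is at least
\begin{equation*}
  k-\frac{k-1}{p-1}\ \ge\ m+1-\frac{m}{p-1}\ >\ m\;.\qedhere
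\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=n-1$. For any $G=\sum_{k=0}^{m}c_k\log^k(z)\Li_{n-k}(z)$ the
Leibniz rule gives, with the convention $c_n=0$,
\begin{equation}\label{leibniz}
  DG(z)=(1-z)\sum_{k=0}^m b_k\log^k(z)\Li_{m-k}(z)\;,\qquad
  b_k=c_k+(k+1)c_{k+1}\;.
\end{equation}
The formula for $a_k$ vanishes at $k=n$, so for $G=F_n$ we get
$b_k=-(-1)^k/k!$ for all $k\le m$. Let $z\in X$. Then $\log z\in pW$,
and $\alpha=ze^{-\log z}$ is the root of unity congruent to $z$.
Proposition~\ref{taylor} with $t=-\log z$ gives
\begin{equation*}
  DF_n(z)=(z-1)\sum_{k=0}^m\Li_{m-k}(z)\frac{(-\log z)^k}{k!}
  \equiv(z-1)\Li_m(\alpha)\pmod{p^{m+1}W}\;.
\end{equation*}
Since $z\equiv\alpha\pmod p$, Corollary~\ref{roots} shows that
$DF_n(z)\in p^mW$ and that $p^{-m}DF_n(z)$ reduces to
$\fli_m(\sigma(z))$.

For uniqueness, suppose that a different choice of coefficients works
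for infinitely many $p$, and let $G$ be the difference of the two
functions. The last nonzero $c_k$ equals the corresponding $b_k$, so
there is a least $j$ with $b_j\ne0$. Take one of these primes, so large
that $p>n$ and every nonzero $b_k$ is a $p$-adic unit. Then
$DG(X)\subset p^{m+1}W$.

Let $\alpha\in X$ be any root of unity and let $z=\alpha e^{pw}$ with
$w\in W$. For $0\le r\le m$, Proposition~\ref{taylor} centred at
$\alpha$ and Corollary~\ref{roots} give
$p^{-r}\Li_r(z)\equiv P_r(w)\pmod p$, where $P_r$ is a polynomial over
$W$ with constant term $p^{-r}\Li_r(\alpha)$. So~\eqref{leibniz} becomes
\begin{equation*}
  \sum_{k=j}^m b_k w^kP_{m-k}(w)\equiv0\pmod p
  \qquad\text{for all } w\in W\;.
\end{equation*}
As $\Fbar_p$ is infinite, the coefficient of $w^j$ vanishes modulo $p$.
That is, $p^{j-m}\Li_{m-j}(\alpha)\equiv0$ for every $\alpha$. If $j=m$
this is false, because $\Li_0(\alpha)=\alpha/(1-\alpha)$ is a unit. If
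$j<m$ it says, by Corollary~\ref{roots}, that the nonzero polynomial
$\fli_{m-j}$ vanishes on $\Fbar_p\setminus\{0,1\}$, which is also false.
\end{proof}

\begin{remark}
Keeping the whole series~\eqref{series}, we obtain for every odd $p$ the
exact formula
\begin{equation*}
  \frac{DF_n(z)}{z-1}=\Li_{n-1}(\alpha)
  -\sum_{k\ge n}\Li_{n-1-k}(z)\frac{(-\log z)^k}{k!}\;,
\end{equation*}
where $z\in X$ and $\alpha=ze^{-\log z}$. It shows that $p>n$ cannot be
weakened to $p\ge n$. Indeed, let $n=p$ and $z=\alpha e^p$. Since
$\Li_{-1}(z)=z/(1-z)^2$ is a unit, the term $k=p$ has valuation exactly
$n-1$, while the later terms have valuation at least
$k-(k-1)/(p-1)>n-1$. The congruence of Theorem~\ref{main} therefore
fails at $z$.
\end{remark}

\end{document}
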